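\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Homeo}{\mathrm{Homeo}^+(\mathbb{R})}
\newcommand{\tPSL}{\widetilde{PSL}(2,\mathbb{R})}
\newcommand{\LO}{\mathcal{LO}_{br}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\begin{document}

\title{The Left-Orderable Cyclic Branched Covers of Double Twist Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

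\begin{abstract}
Let $K$ be a double twist knot of genus $g\geq 1$, other than the genus one knots already known to have no left-orderable cyclic branched cover. For $(g,n)\neq(1,7)$, we show that the $n$-fold cyclic branched cover of $K$ has left-orderable fundamental group if and only if $\frac1n+\frac1{2g+1}\leq\frac12$. In genus at least two this completes a classification begun by Turner. In genus one it gives left-orderability for $n=6$ and all $n\geq 8$, whereas earlier bounds on $n$ grew with the knot. The seven-fold covers in genus one remain open.
\end{abstract}

\maketitle

\section{Introduction}

We call a 3-manifold \textit{left-orderable} if its fundamental group is non-trivial and has a total order preserved by left multiplication. The L-space conjecture predicts that an irreducible rational homology sphere has this property exactly when it is not a Heegaard Floer L-space \cite{BGW13}. The cyclic branched covers $\Sigma_n(K)$ of the double twist knots $K=J(r,s)$ are a basic test case. In genus at least two, Turner proved the following.

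\begin{theorem}[Theorem 1.3 in \cite{Tu20}]\label{Turner}
Let $k\geq1$. Then $\Sigma_n(J(2k+1,2m))$ is left-orderable for $n\geq3$ if $m\leq-3$ or $m\geq4$, for $n\geq 4$ if $m=-2$ or $m=3$, and for $n\geq5$ if $m=2$.
\end{theorem}

Much less is known in genus one. Hu showed that $\Sigma_n(5_2)$ is left-orderable for $n\geq 9$ \cite{Hu15}, and Tran generalized this.

\begin{theorem}[Theorem 1 in \cite{Tr15}]\label{Tran}
Let $k,m\geq1$. Then $\Sigma_n(J(2k,2m))$ is left-orderable for $n>\pi/\arcsin\big(1/\sqrt{4km}\big)$.
\end{theorem}

Later work has enlarged the class of knots. Meyer and Tran treated a family with three twist regions \cite{MT20}. Dunfield and Rasmussen proved that $\Sigma_n(K)$ is left-orderable for large $n$ whenever $K$ is small and has non-constant signature function \cite{DR22}. Their bound comes from the roots of the Alexander polynomial, and like Tran's it tends to infinity with $km$. In the negative direction we have the following results.

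\begin{theorem}[\cite{DPT05,GL14,Ba19}]\label{negative}
Let $K$ be a two-bridge knot. Then $\Sigma_n(K)$ is not left-orderable in the following cases:
\begin{enumerate}
\item $n=2$;
\item $K=J(2k,-2m)$ with $k,m\geq1$, and $n$ is arbitrary;
\item $g(K)=1$ and $n\leq5$;
\item $g(K)=2$ and $n=3$.
\end{enumerate}
\end{theorem}

In genus at least two, these theorems leave two families undecided \cite[Remark 1.4]{Tu20}. For $J(2k,2m)$ they leave every index from $6$ to about $2\pi\sqrt{km}$. We settle all of these cases except for the index $7$.

\begin{theorem}\label{highgenus}
For every $k\geq1$, the manifolds $\Sigma_3(J(2k+1,6))$ and $\Sigma_4(J(2k+1,4))$ are left-orderable.
\end{theorem}

\begin{theorem}\label{genusone}
For all $k,m\geq1$, the manifold $\Sigma_n(J(2k,2m))$ is left-orderable for $n=6$ and for every $n\geq8$.
\end{theorem}

Gordon and Lidman showed that the $n$-fold cover of the torus knot $T(2,2g+1)$ is left-orderable exactly when $\frac1n+\frac1{2g+1}\leq\frac12$ \cite{GL14}. Combining their result with Theorems \ref{Turner} and \ref{negative}--\ref{genusone}, we find that the same rule governs double twist knots.

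\begin{theorem}\label{main}
Let $K$ be a double twist knot of genus $g\geq1$ which is not $J(2k,-2m)$ for any $k,m\geq1$. Let $n\geq2$, and suppose $(g,n)\neq(1,7)$. Then $\Sigma_n(K)$ is left-orderable if and only if
\[\frac1n+\frac1{2g+1}\leq\frac12 .\]
\end{theorem}

\begin{remark}
Gordon and Lidman asked whether $\Sigma_n(5_2)$ is left-orderable for $5\leq n\leq8$ \cite{GL14}. The answer is no for $n=5$ \cite{Ba19}. By Theorem \ref{genusone} it is yes for $n=6$ and $n=8$.
\end{remark}

\subsection{Actions on the line}

The positive results of \cite{Hu15,Tr15,Tu20,MT20,DR22} start from a $PSL(2,\R)$ representation of the knot group in which the meridian has finite order. We work with $\pi_1(\Sigma_n(K))$ directly, and do not ask that its actions extend over the deck group.

For Theorem \ref{highgenus} we construct $PSL(2,\R)$ representations from three reflections of the hyperbolic plane. For $n\geq8$ in Theorem \ref{genusone}, we glue together actions of $\Z^2$ on the line, as in work of Eisenbud--Hirsch--Neumann and Boyer--Clay on Seifert and graph manifolds \cite{EHN81,BC17}. A folding argument then makes the gluing close up exactly. For $n=6$ we show that the cover is a surgery on closed orbits of a geodesic flow, and apply a theorem of Zung \cite{Zu24}.

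\subsection{The set of left-orderable indices}

Following \cite{Tu20}, let $\LO(K)$ be the set of $n\geq2$ for which $\Sigma_n(K)$ is left-orderable. Turner asked whether this set, when non-empty, has the form $\{n:n\geq N\}$, and whether $N$ can be arbitrarily large. Among double twist knots its least element is at most $6$.

\begin{corollary}
Let $K$ be as in Theorem \ref{main}. Then $\LO(K)=\{n:n\geq3\}$ if $g\geq3$, and $\LO(K)=\{n:n\geq4\}$ if $g=2$. If $g=1$, then $\LO(K)\cup\{7\}=\{n:n\geq6\}$.
\end{corollary}

We have not been able to remove the exception.

\begin{question}
Is $\Sigma_7(J(2k,2m))$ left-orderable for all $k,m\geq1$?
\end{question}

\subsection{Outline}
Section \ref{pres} gives presentations of the groups. Section \ref{reflections} computes traces for a triple of reflections, and Section \ref{solve} uses them to prove Theorem \ref{highgenus}. Theorem \ref{genusone} is proved for $n\geq8$ in Section \ref{chains}, and for $n=6$ in Section \ref{six}.

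\subsection{Conventions}
We use the notation $J(r,s)$ of \cite{HS04,Tu20}, so that $J(2,2)$ is a trefoil and $J(r,s)=J(s,r)$. Mirroring a knot does not change the groups of its covers. Up to mirroring, a double twist knot of genus one is $J(2k,\pm2m)$ with $k,m\geq1$. One of genus $g\geq2$ is either $T(2,2g+1)$ or $J(2k+1,\pm2g)$ with $k\geq1$.

Write $T^t\in\Homeo$ for translation by $t$, and $T=T^1$. We identify $\R P^1$ with $\R/\Z$ by angle. Then $\tPSL$ is a subgroup of $\Homeo$ which contains every $T^t$ and has center $\langle T\rangle$.

\section{Presentations for the Branched Covers}\label{pres}

Two-bridge knots are prime, so their cyclic branched covers are irreducible \cite{Pl84}. A theorem of Boyer, Rolfsen and Wiest therefore gives the following criterion.

\begin{theorem}[Theorem 1.1 in \cite{BRW05}]\label{BRW}
Let $K$ be a two-bridge knot. If there is a non-trivial homomorphism $\pi_1(\Sigma_n(K))\to\Homeo$, then $\Sigma_n(K)$ is left-orderable.
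\end{theorem}

\begin{lemma}\label{presentations}\
\begin{enumerate}
\item Put $y_j=x_j^{k+1}x_{j+1}^{-k}$ and $Y_j=y_jy_{j+2}\cdots y_{j+2m-2}$. For $k,m\geq 1$,
\[\pi_1(\Sigma_n(J(2k+1,2m)))=\langle x_j\ (j\in\Z/n)\mid Y_j=x_jY_{j+1}\rangle.\]
\item Put $\nu_i=m$ for $i$ even and $\nu_i=-k$ for $i$ odd. For $k,m\geq1$,
\[\pi_1(\Sigma_n(J(2k,2m)))=\langle u_i\ (i\in\Z/2n)\mid (u_{i+1}u_{i-1}^{-1})^{\nu_i}=u_i\rangle.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The knot group is $\langle a,b\mid w^ma=bw^m\rangle$ with $a,b$ meridians. Here $w=(ba^{-1})^kba(b^{-1}a)^k$ in case (1), and $w=(ba^{-1})^k(b^{-1}a)^k$ in case (2) \cite{HS04}. To obtain $\pi_1(\Sigma_n)$ we add the relation $a^n=1$ and take the kernel of the map to $\Z/n$. By the Reidemeister--Schreier method, the kernel is generated by the elements $x_j=a^j(ba^{-1})a^{-j}$, subject to the $n$ shifts of the one relation. Note that $b=x_0a$ and $b^{-1}a=x_{-1}^{-1}$.

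In case (1) we get $w=y_0a^2$ and $w^m=Y_0a^{2m}$, so the relation reads $Y_0=x_0Y_1$.

In case (2), put $w_j=x_j^kx_{j-1}^{-k}$. Then $w=w_0$, and the relations are $w_j^m=x_jw_{j+1}^m$. Introduce $u_{2j}=w_j^m$ and $u_{2j+1}=x_j^k$. Eliminating $w_j=u_{2j+1}u_{2j-1}^{-1}$ and $x_j=u_{2j}u_{2j+2}^{-1}$ gives the stated presentation.
\end{proof}

By a \textit{reflection} we mean a real $2\times2$ matrix with trace $0$ and determinant $-1$. A reflection squares to $I$ and reverses the orientation of $\R P^1$.

\begin{lemma}\label{lift}
Let $(n,m)$ be $(3,3)$ or $(4,2)$, and let $\rho:\pi_1(\Sigma_n(J(2k+1,2m)))\to PSL(2,\R)$ be a homomorphism. If $n=4$, assume that there is a reflection $R$ with $\rho(x_{j+2})=R\rho(x_j)R$ for all $j$. Then $\rho$ lifts to $\tPSL$.
\end{lemma}

\begin{proof}
Choose lifts $\tilde x_j$ of $\rho(x_j)$. The relator $Y_j^{-1}x_jY_{j+1}$ evaluates on them to $T^{\epsilon_j}$, for some vector $\epsilon\in\Z^n$. Let $t$ be the shift $(tf)_j=f_{j+1}$ of $\Z^n$. Replacing each $\tilde x_j$ by $\tilde x_jT^{f_j}$ adds to $\epsilon$ the vector
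\[f+(k+1-kt)(t-1)(1+t^2+\cdots+t^{2m-2})f .\]
For $n=3$ we have $(t-1)(1+t^2+t^4)=0$, so $f=-\epsilon$ gives a lift of $\rho$.

For $n=4$, lift $R$ to an orientation-reversing involution $\tilde R$ of $\R$, and choose the lifts so that $\tilde x_{j+2}=\tilde R\tilde x_j\tilde R$. Since $\tilde RT\tilde R=T^{-1}$, we get $(1+t^2)\epsilon=0$. So $f=-\epsilon$ again gives a lift.
\end{proof}

\section{Three Reflections}\label{reflections}

Write $\tau=\frac12\mathrm{Tr}$. On traceless real matrices, $\tau(UV)$ is a bilinear form of signature $(2,1)$, and $\tau(UVW)$ is an alternating form whose square is minus the Gram determinant of $U,V,W$. If $R$ is a reflection and $U$ is traceless, then
\begin{equation}\label{reflect}
RUR=2\tau(RU)R-U .
\end{equation}

In this section indices are taken modulo $3$. Let $c_0,c_1,c_2$ be positive numbers such that
\[\delta=c_0^2+c_1^2+c_2^2-2c_0c_1c_2-1>0 .\]
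The symmetric matrix with diagonal entries $1$ and off-diagonal entries $c_j$ has determinant $-\delta$, and hence signature $(2,1)$. So there are reflections $R_0,R_1,R_2$ with $\tau(R_{j+1}R_{j+2})=c_j$. Define
\[G_j=R_jR_{j+1}R_{j+2},\qquad P_j=G_j^2,\qquad X_j=P_jP_{j+1}^{-1}.\]
Then $X_0X_1X_2=I$ and $P_{j+1}=R_jP_jR_j$. Thus $X_j=(P_jR_jP_j^{-1})R_j$ is a product of two reflections. In particular $R_jX_jR_j=X_j^{-1}$, and $R_jX_j^i$ is a reflection for every integer $i$.

The $G_j$ have determinant $-1$ and a common half-trace $s$, with $s^2=\delta$. By the Cayley--Hamilton theorem,
\begin{equation}\label{CH}
\tau(G_j^{-1})=-s,\qquad P_j=I+2sG_j,\qquad P_j^{-1}=I-2sG_j^{-1}.
\end{equation}

\begin{lemma}\label{traces}
We have $\tau(X_j)=1-2\sigma_j$, where $\sigma_j=4\delta(c_j^2-1-\delta)$. For fixed $j$, the numbers $t_i=\tau(R_jX_j^iX_{j+1})$ satisfy
\[t_0+t_1=8s(1+2\delta)(c_j-c_{j+1}c_{j+2}),\qquad t_0-t_1=-16s\delta c_{j+1}c_{j+2}.\]
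\end{lemma}

\begin{proof}
Take $j=0$ and put $c'=2c_1c_2-c_0$. We have $\tau(R_0G_0)=\tau(R_0G_1)=c_0$, and (\ref{reflect}) gives
\begin{align*}
\tau(G_0G_1^{-1})&=\tau\big((R_1R_0R_1)(R_2R_0R_2)\big)=2c_0^2-1-2\delta,\\
\tau(R_0G_2^{-1})&=\tau\big((R_0R_1R_0)R_2\big)=c',\\
\tau(R_0G_0G_2^{-1})&=\tau\big((R_1R_2R_1)R_0R_2\big)=-2c_0s,\\
\tau(R_0G_1G_2^{-1})&=\tau\big(R_0R_1\cdot R_2(R_0R_1R_0)R_2\big)=2c's.
\end{align*}
Expanding by (\ref{CH}), we obtain
\begin{align*}
\tau(X_0)&=1+4\delta-4\delta(2c_0^2-1-2\delta),\\
t_0=\tau(R_0P_1P_2^{-1})&=2s(c_0-c')-8s\delta c',\\
t_1=\tau(R_0P_0P_2^{-1})&=2s(c_0-c')+8s\delta c_0 .
\end{align*}
The lemma follows.
\end{proof}

Fix $k\geq1$ and put $p=2k+1$. Let $S_i(z)$ be the Chebyshev polynomials, given by $S_0=1$, $S_1=z$ and $S_{i+1}=zS_i-S_{i-1}$. Define
\[F(\sigma)=\frac{S_k(z)+S_{k-1}(z)}{S_k(z)-S_{k-1}(z)},\qquad\text{where } z=2-4\sigma .\]
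We will consider the equations
\begin{equation}\tag{$E_j$}
F(\sigma_j)=\frac{1+2\delta}{2\delta}\left(1-\frac{c_j}{c_{j+1}c_{j+2}}\right).
\end{equation}

\begin{proposition}\label{criterion}
Suppose that $0<\sigma_0<1$ and that $(E_0)$ and $(E_1)$ hold.
\begin{enumerate}
\item If $c_2=c_1$, then $\Sigma_3(J(2k+1,6))$ is left-orderable.
\item If $c_2=c_0c_1$, then $\Sigma_4(J(2k+1,4))$ is left-orderable.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $0<\sigma_0<1$, we have $X_0\neq\pm I$. If $X_1$ commuted with $X_0$, it would be a linear combination of $I$ and $X_0$. This would force $t_0=t_1=0$ for $j=0$, contrary to Lemma \ref{traces}. As $X_0X_1X_2=I$, it follows that no two of the $X_j$ commute.

Call a reflection $U$ a \textit{mirror} for $X\in SL(2,\R)$ if $\tau(UX)=0$. It is then also a mirror for $X^{-1}$. If $X$ and $X'$ do not commute, then $I,X,X'$ are linearly independent, so a common mirror for $X$ and $X'$ is unique up to sign.

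By Lemma \ref{traces}, equation $(E_j)$ says that $F(\sigma_j)=(t_0+t_1)/(t_0-t_1)$. Put $z=\mathrm{Tr}(X_j)$. The $t_i$ satisfy $t_{i+1}=zt_i-t_{i-1}$, so $(E_j)$ gives
\[t_{k+1}=S_k(z)t_1-S_{k-1}(z)t_0=0 .\]
Also $X_{j-1}=X_{j+1}^{-1}X_j^{-1}$, whence $\tau(R_jX_j^kX_{j-1})=\tau(R_jX_j^{k+1}X_{j+1}^{-1})$. Therefore $(E_j)$ implies that
\begin{equation}\label{mirrors}
R_jX_j^{k+1}\text{ is a mirror for }X_j,X_{j+1},\qquad R_jX_j^{k}\text{ is a mirror for }X_{j-1},X_j .
\end{equation}
If $(E_j)$ and $(E_{j+1})$ both hold, uniqueness of the common mirror gives
\begin{equation}\label{yj}
X_j^{k+1}X_{j+1}^{-k}=\pm R_jR_{j+1}.
\end{equation}

(1) Here $(E_2)$ is the same equation as $(E_1)$, so (\ref{yj}) holds for all $j$. Send $x_j$ to $X_j$. Then $Y_j=y_jy_{j+2}y_{j+1}$ goes to $\pm(R_jR_{j+1}R_{j+2})^2=\pm P_j$. So the relations $Y_j=x_jY_{j+1}$ hold in $PSL(2,\R)$.

(2) Write $M'=R_2MR_2$ for any matrix $M$, so that $P_0'=P_2$. By (\ref{reflect}),
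\[M+M'=2\tau(M)I+2\tau(MR_2)R_2 .\]
We have $\tau(G_0R_2)=c_2$ and $\tau(G_1R_2)=2c_0c_1-c_2=c_2$. Hence $G_0+G_0'=G_1+G_1'$, and so $P_0+P_2=P_1+P_1'$. Taking adjugates gives the same relation among the inverses. It follows that
\[X_0'=P_2(P_1')^{-1}=I+X_2-X_1^{-1},\qquad X_1'=P_1'P_0^{-1}=I+X_2-X_0^{-1}.\]
In particular $X_0'$ does not commute with $X_1$. By (\ref{mirrors}), $R_1X_1^{k+1}$ is a mirror for $X_1$ and $X_0'$. Likewise $R_0X_0^k$ is a mirror for $X_1'$ and $X_0$, so $R_0'(X_0')^k$ is a mirror for $X_1$ and $X_0'$. Thus
\[X_1^{k+1}(X_0')^{-k}=\pm R_1R_0'=\pm G_1R_2 .\]
Send $x_0,x_1,x_2,x_3$ to $X_0,X_1,X_0',X_1'$. By (\ref{yj}) and the last equation, $y_j$ goes to $\pm G_jR_2$ and $y_{j+2}$ to $\pm R_2G_j$ for $j=0,1$. So $Y_0,Y_1,Y_2,Y_3$ go to $P_0,P_1,P_2,P_1'$ up to sign, and the relations hold in $PSL(2,\R)$.

In both cases the representation is non-trivial, and it lifts by Lemma \ref{lift}. Now apply Theorem \ref{BRW}.
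\end{proof}

\section{The Remaining Covers in Genus Two and Three}\label{solve}

Put $\sigma_-=\sin^2(\pi/2p)$ and $\sigma_+=\sin^2(\pi/p)$, so that $\sigma_+/4<\sigma_-<\sigma_+<1$. We have
\[F(\sin^2\vartheta)=\frac{\tan p\vartheta}{\tan\vartheta},\qquad F(-\sinh^2\vartheta)=\frac{\tanh p\vartheta}{\tanh\vartheta},\qquad F(0)=p .\]
These formulas give the following.

\begin{lemma}\label{Fprops}
On $(-\infty,\sigma_+/4]$ the function $F$ is continuous, bounded, and greater than $1$. On $(\sigma_-,\sigma_+]$ it is continuous, tends to $-\infty$ at $\sigma_-$, and vanishes at $\sigma_+$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{highgenus}]
Let $d>0$ and $0<e\leq\frac12$. We choose the $c_j$ as in the first three rows below, so that the condition on $c_2$ in Proposition \ref{criterion} holds. The other rows follow by substitution.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
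 & n=3 & n=4\\ \hline
c_0 & 1+d & \sqrt{1+d}\\
c_1 & \sqrt{(2+d-e)/2} & \sqrt{1-e}\\
c_2 & c_1 & c_0c_1\\ \hline
\delta & de & de\\
\sigma_0 & 4d^2e(2+d-e) & 4d^2e(1-e)\\
\sigma_1 & 2de(d-e-2de) & -4de^2(1+d)
\end{array}
\]
In both cases $c_0>c_1c_2$, so the right side of $(E_0)$ is negative. In both cases the right side of $(E_1)$ is
\[Q=\frac{1+2de}{2e(1+d)} .\]

For fixed $e$, the number $\sigma_0$ increases strictly from $0$ to $\infty$ with $d$. So we may regard $d$ as a continuous function of $(e,\sigma_0)\in(0,\frac12]\times[\sigma_-,\sigma_+]$. On this set $\sigma_1\leq\sigma_+/4$. Indeed, if $\sigma_1>0$ then $n=3$ and $d>e$, so $\sigma_1<2d^2e<\sigma_0/4$. Hence $F(\sigma_1)$ is continuous, bounded, and greater than $1$.

Let $\Phi_j$ be the left side of $(E_j)$ minus its right side. When $e=\frac12$ we have $Q=1$, so $\Phi_1>0$. On the other hand $2d^2e\leq\sigma_0<1$, so $de\leq\sqrt e$ and $Q\geq1/(2e+2\sqrt e)$. Thus there is $e_0\in(0,\frac12)$ such that $\Phi_1<0$ whenever $e=e_0$.

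When $\sigma_0=\sigma_+$ we have $\Phi_0>0$. The right side of $(E_0)$ is bounded on $[e_0,\frac12]\times[\sigma_-,\sigma_+]$. So by Lemma \ref{Fprops} there is $\sigma_*\in(\sigma_-,\sigma_+)$ such that $\Phi_0<0$ on $[e_0,\frac12]\times\{\sigma_*\}$.

By the Poincar\'e--Miranda theorem, $\Phi_0$ and $\Phi_1$ have a common zero in $[e_0,\frac12]\times[\sigma_*,\sigma_+]$. Proposition \ref{criterion} completes the proof.
\end{proof}

\section{Genus One Knots and Indices at Least Eight}\label{chains}

The trefoil is covered by \cite{GL14}. So for the rest of the paper we take $K=J(2k,2m)$ with $m\geq2$ and $k\geq 1$. Recall that $\nu_i=m$ for $i$ even and $\nu_i=-k$ for $i$ odd.

\subsection{Chains}

\begin{definition}
A \textit{chain} is a sequence $(u_i)$ in $\Homeo$, indexed by an interval of integers, such that consecutive terms commute and $(u_{i+1}u_{i-1}^{-1})^{\nu_i}=u_i$ at each interior index $i$. It is \textit{symmetric} at an interior index $c$ if $u_i=u_{2c-i}^{(-1)^i}$ for $i=c-1,c,c+1$.
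\end{definition}

\begin{lemma}\label{fold}
If $(u_i)$ is a chain, then so are $(u_i^{-1})$ and, for any $c\in\Z$, the reflected sequence $\big(u_{2c-i}^{(-1)^i}\big)$. If a chain indexed by $[c-1,c+n+1]$ has a non-trivial term and is symmetric at $c$ and at $c+n$, then $\Sigma_n(K)$ is left-orderable.
\end{lemma}

\begin{proof}
Conjugation by $u_{i-1}^{-1}$ fixes $u_i$, so $(u_{i-1}^{-1}u_{i+1})^{\nu_i}=u_i$. The relations for the inverted and reflected sequences are this one, its inverse, and the inverse of the original relation. This proves the first statement.

For the second, reflect repeatedly, starting at $c$ and $c+n$. This extends the chain to one indexed by $\Z$ and invariant under both reflections. Their composition is the shift by $2n$. Lemma \ref{presentations}(2) now gives a non-trivial homomorphism to $\Homeo$, and Theorem \ref{BRW} applies.
\end{proof}

Two chains can be joined if the last two terms of one are simultaneously conjugate to the first two terms of the other, with the same indices. We next describe a supply of conjugate pairs.

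Call $h\in\Homeo$ \textit{north--south} if it commutes with $T$ and its fixed set consists of two $T$-orbits, one attracting and one repelling. Any two north--south maps are conjugate by an element of $\Homeo$ commuting with $T$. For coprime integers $\xi,\xi'$, say that a pair has \textit{type} $(\xi,\xi')$ if it is conjugate in $\Homeo$ to
\[(T^\xi h^\eta,\,T^{\xi'}h^{\eta'}),\]
where $h$ is north--south and $\eta,\eta'$ are integers with $\xi\eta'-\xi'\eta=\pm1$.

\begin{lemma}\label{types}
Any two pairs of the same type are conjugate.
\end{lemma}

\begin{proof}
The conjugacy class does not depend on $h$. Changing $(\eta,\eta')$ amounts to replacing $(T,h)$ by $(Th^j,h^{\pm1})$ for some integer $j$. The map $Th^j$ moves every point up, so it is conjugate to $T$. It agrees with $T$ on the fixed set of $h$, so such a conjugacy carries $h^{\pm1}$ to a north--south map.
\end{proof}

\begin{lemma}\label{middle}
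Let $\xi_0,\dots,\xi_\ell$ be a sequence in $\{0,\pm1\}$ with no two consecutive zeros, such that
\begin{equation}\label{approx}
\left|\xi_{i+1}-\xi_{i-1}-\xi_i/\nu_i\right|<1\qquad\text{for }0<i<\ell .
\end{equation}
Then there is a chain $u_0,\dots,u_\ell$ in which each pair $(u_i,u_{i+1})$ has type $(\xi_i,\xi_{i+1})$.
\end{lemma}

\begin{proof}
By Lemma \ref{types} it is enough to construct each triple $(u_{i-1},u_i,u_{i+1})$ separately.

If $\xi_i=0$, then $\xi_{i-1}=\xi_{i+1}=\xi$ with $\xi=\pm1$. Take $(T^\xi,h^{\nu_i},T^\xi h)$ with $h$ north--south. The first pair has type $(\xi,0)$ because $h^{\nu_i}$ is north--south. Conjugating $Th^\xi$ to $T$, as above, shows that the second has type $(0,\xi)$.

If $\xi_i=\pm1$, put $t=\xi_i/\nu_i-\xi_{i+1}+\xi_{i-1}$. Since $|t|<1$, there is a continuous $1$-periodic sawtooth function $\psi$, with two linear pieces per period and both slopes greater than $-1$, whose range has $0$ and $-t$ in its interior. Let $h(x)=x+\psi(x)$. Then both $h$ and $T^th$ are north--south, and we take
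\[\big(T^{\xi_{i-1}}h,\ T^{\xi_i},\ T^{\xi_{i+1}}T^th\big).\]
The types are correct, and $u_{i+1}u_{i-1}^{-1}=T^{\xi_i/\nu_i}$.
\end{proof}

\subsection{Symmetric ends}

Call an integer $d\geq2$ \textit{admissible} if there is a chain $u_{-d-1},\dots,u_1$ which is symmetric at $-d$ and in which $(u_0,u_1)$ has type $(1,1)$.

\begin{lemma}\label{ends}
If $k\geq2$, then $2$ and $3$ are admissible. If $k=1$, then every $d$ with $2\leq d\leq\min(m,5)$ is admissible.
\end{lemma}

\begin{proof}
For $i\leq0$ we use translations $u_i=T^{b_i}$. Let $(b_{-d-1},b_{-d},b_{-d+1})$ be $(-\frac1{2m},1,\frac1{2m})$ if $d$ is even, and $(1,0,1)$ if $d$ is odd. Continue by $b_{i+1}=b_{i-1}+b_i/\nu_i$. This gives a chain which is symmetric at $-d$.

If $i$ is even and $b_{i-1}=tb_i$, then $b_{i+1}=(t+\frac1m)b_i$ and $b_{i+2}=b_i-b_{i+1}/k$. So the final ratio $r_d=b_{-1}/b_0$ satisfies
\[r_2=\frac1{2m-1/k},\qquad r_3=\frac1{m-1/k},\qquad r_{d+2}=\frac{r_d+1/m}{1-(r_d+1/m)/k}.\]
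In each listed case $b_0>0$ and $0<r_d<1$. This is clear for $d=2,3$. For $k=1$ and $d=4,5$, it follows from $\frac1{2m-1}+\frac1m<\frac12$ when $m\geq4$, and $\frac1{m-1}+\frac1m<\frac12$ when $m\geq5$. After rescaling, $u_0=T$ and $u_{-1}=T^r$ with $0<r<1$.

Let $z$ be a conjugate of $T^{1/m}$ in $\tPSL$, and put $u_1=zu_{-1}$. Then the relation at $i=0$ holds. Both $z$ and $u_{-1}$ project to rotations of the hyperbolic plane. If their centers are at distance $D$, the product has half-trace
\[\pm\big(\cos(\pi r)\cos(\pi/m)-\sin(\pi r)\sin(\pi/m)\cosh D\big).\]
Since $m\geq2$, it is hyperbolic for large $D$. Then $u_1=T^jh$ with $h$ north--south and $j\in\Z$. Each of $z$ and $u_{-1}$ moves every point up by an amount in $(0,1)$, so $j=1$. Thus $(u_0,u_1)=(T,Th)$ has type $(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genusone} for $n\geq8$]
Consider the following sequences $\xi_0,\dots,\xi_\ell$, where an exponent $j\geq0$ denotes repetition:
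\begin{align*}
\text{(I)}\quad&1,1,0,(1,0)^j,1,-1, &\ell&=4+2j;\\
\text{(II)}\quad&1,1,0,1,-1,0,(-1,0)^j,-1,-1,0,-1,1, &\ell&=10+2j.
\end{align*}
Sequence (I) satisfies (\ref{approx}) if $j=0$ or $k\geq2$. Sequence (II) always does, since $m\geq2$. Lemma \ref{middle} turns these sequences into chains.

Let $d$ and $d'$ be admissible. Join the chain for $d$ to the left end. Reflecting the chain for $d'$ at $\ell/2$ gives a chain which is symmetric at $\ell+d'$ and begins with a pair $(u_{\ell-1},u_\ell)$ of type $(-1,1)$. Inverting it changes the type to $(1,-1)$. So in either case it can be joined to the right end. By Lemma \ref{fold}, $\Sigma_n(K)$ is left-orderable for
\[n=d+\ell+d' .\]

If $k\geq2$, sequence (I) with $d=2$ and $d'\in\{2,3\}$ gives every $n\geq8$.

Now let $k=1$. We have $\pi/\arcsin(1/\sqrt{4m})<2\pi\sqrt m<\sqrt{40m}\leq2m+5$. So by Theorem \ref{Tran} we may assume $8\leq n\leq2m+4$. If $n\leq14$, then $n-4$ is a sum of two admissible integers by Lemma \ref{ends}, and we use (I) with $j=0$. If $n\geq15$, then $m\geq6$, and we use (II) with $d=2$ and $d'\in\{2,3\}$.
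\end{proof}

\section{Six-Fold Covers and Geodesic Flows}\label{six}

\subsection{Surgery on closed geodesics}

Let $\varphi$ be an orientation-preserving pseudo-Anosov or Anosov map of a closed oriented surface. Suppose that its invariant foliations are orientable and that $\varphi$ preserves their orientations. Let $X$ be the exterior of finitely many closed orbits of the suspension flow, and let $\omega\in H^1(X)$ be dual to the fiber. On each torus of $\partial X$, let $\lambda$ be a curve of the degeneracy slope, oriented by the flow.

\begin{theorem}[Theorem 1.1 in \cite{Zu24}]\label{Zung}
Fill each torus of $\partial X$ along a curve $\kappa$. If the numbers $\omega(\kappa)\,(\kappa\cdot\lambda)$ are non-zero and all have the same sign, then the resulting closed manifold is left-orderable.
\end{theorem}

Here intersection numbers use the boundary orientation. Up to one overall sign, $\omega(\kappa)(\kappa\cdot\lambda)$ has the sign of the slope $\kappa$ in the conventions of \cite[Section 2]{Zu24}.

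For the geodesic flow on the unit tangent bundle $UT(O)$ of an oriented hyperbolic $2$-orbifold, the weak stable foliation is transverse to the circle fibers. So the degeneracy slope $\lambda$ of a closed orbit is represented by its push-off along the fibers. The proof of the next proposition uses the classical annuli of Birkhoff and Fried. Its aim is a section whose boundary components all have one sign, as in the study of $\R$-covered Anosov flows \cite{ABM22}.

\begin{proposition}\label{geodesic}
Let $O$ be a closed oriented hyperbolic $2$-orbifold. Let $c_1,\dots,c_q$ be distinct simple closed geodesics which miss the cone points and cut $O$ into disks containing at most one cone point each. Suppose they are oriented so that, for each $i$, all crossings of $c_i$ by the other curves go in the same direction. Let $\gamma_i\subset UT(O)$ be the orbit over $c_i$. Then every Dehn surgery on $\gamma_1\cup\dots\cup\gamma_q$ in which no slope is the degeneracy slope is left-orderable.
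\end{proposition}

\begin{proof}
Let $\bar\gamma_i$ be the orbit over the reverse of $c_i$. Let $X$ be the compact manifold obtained by blowing up all $2q$ orbits to boundary tori; the flow extends to $X$. The unit vectors based on $c_i$ form two annuli $A_i^+$ and $A_i^-$, one for each side of $c_i$, each with boundary $\gamma_i\cup\bar\gamma_i$. They give surfaces in $X$ transverse to the flow, which we co-orient by the flow. By hypothesis we can label them so that $A_i^-$ misses $\gamma_j$ for all $j\neq i$. In $H^1(X)$ put
\[\alpha=\sum_i\big([A_i^+]+[A_i^-]\big),\qquad\beta=\sum_i[A_i^-].\]

The complementary regions of the $c_i$ lift to compact convex polygons, so every geodesic crosses some $c_i$ within a uniformly bounded time. Hence $\alpha$ is positive on every homology direction of the flow on $X$, and $\beta$ is non-negative. By Fried's criterion \cite{Fr82}, the class $\omega=\alpha+N\beta$ is dual to a cross-section for every integer $N\geq0$. A component of this cross-section is a Birkhoff section of an Anosov flow. So its return map is pseudo-Anosov or Anosov once the boundary circles are collapsed to points \cite{Fr83}. The weak foliations of the geodesic flow are transversely oriented. Thus the invariant foliations of the return map are orientable, and their orientations are preserved. In particular there are no one-pronged points, and we are in the setting of Theorem \ref{Zung}.

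On each boundary torus, orient the meridian $\mu$ so that $\mu\cdot\lambda=1$. Each annulus evaluates to $\pm1$ on the meridians of its two boundary orbits, and to $0$ on the other meridians. This sign is the same for every annulus and both of its boundary orbits; call it $\varepsilon$. Indeed, all isometries of $\mathbb{H}^2$, including reflections, preserve the flow and the orientation of $UT(\mathbb{H}^2)$, and they act transitively on oriented geodesics with a chosen side. Hence $\omega(\mu)=\varepsilon(N+2)$ on every torus.

On $\gamma_i$, we can represent $\lambda$ by a small push-off into $A_i^+$. This misses every $A_j^-$, so $\beta(\lambda)=0$. The filling curve there is a positive multiple of $\mu+r_i\lambda$ for some $r_i\in\Q$, and
\[\omega(\mu+r_i\lambda)=\varepsilon(N+2)+r_i\,\alpha(\lambda).\]
On $\bar\gamma_i$ the filling curve is $\mu$. So for large $N$, all of the numbers in Theorem \ref{Zung} have sign $\varepsilon$.
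\end{proof}

\subsection{Fractional Dehn twists}

Let $\Sigma$ be a one-holed torus, and let $\sx,\sy\subset\Sigma$ be simple closed curves meeting once. For a curve $c\subset\Sigma$ and $r\in\Q$, let $c^r$ be the result of $(-1/r)$-surgery on $c\times\{\frac12\}\subset\Sigma\times[0,1]$, measured in the surface framing. We multiply these cobordisms by stacking, and consider them up to homeomorphism rel boundary. For an integer $j$, the cobordism $c^j$ is the mapping cylinder of the $j$th power of the Dehn twist along $c$, and $c^jc^r=c^rc^j=c^{r+j}$.

The mapping class $\Delta=\sx\sy\sx=\sy\sx\sy$ exchanges the two curves, so
\[\Delta\sx^r=\sy^r\Delta,\qquad\Delta\sy^r=\sx^r\Delta .\]
Also $\Delta^4$ is the Dehn twist along $\partial\Sigma$. For a word $w$ in these symbols, let $M(w)$ be its closure as an open book. That is, we glue top to bottom, and fill the boundary so that the circles $\{\mathrm{pt}\}\times S^1$ bound disks.

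The trivial open book is $0$-surgery on two components of the Borromean rings. Its binding is the third component, and $\sx,\sy$ are $0$-framed meridians of the first two. After two slam-dunks, $M(\sx^{1/m}\sy^{1/k})$ is the $(1/m,1/k)$-surgery on these two components. This is $S^3$, and the binding becomes $J(2k,2m)$ up to mirroring. Since $\Sigma$ is a Seifert surface for the binding,
\begin{equation}\label{openbook}
\Sigma_n(J(2k,2m))\cong M\big((\sx^{1/m}\sy^{1/k})^n\big).
\end{equation}

\begin{proposition}\label{words}
Let $l\geq1$, let $a_1,\dots,a_l\geq2$ be integers, and let $s_1,\dots,s_l\in\Q$. Then
\[M\big(\sx^{1/a_1-1}\sy^{s_1}\cdots\sx^{1/a_l-1}\sy^{s_l}\Delta^4\big)\]
is left-orderable.
\end{proposition}

\begin{proof}
Cap off $\Sigma$ to a torus with angular coordinates $(\theta,\eta)$. Put the cap at $(0,0)$, and let $\sx=\{\eta=\pi\}$ and $\sy=\{\theta=\pi/2\}$. Let $t$ be the circle coordinate of the open book. Our manifold is obtained from the $3$-torus by surgery on the following circles, where $t_1<t_1'<\dots<t_l<t_l'$:
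\begin{enumerate}
\item the circles $\sx\times\{t_i\}$, with slopes $a_i\mu+(a_i-1)\lambda$;
\item the circles $\sy\times\{t_i'\}$, with slopes proportional to $\mu-s_i\lambda$;
\item the circle $\{\theta=\eta=0\}$, with slope $\lambda\pm\mu$.
\end{enumerate}
Here $\lambda$ is the framing by parallel circles. The term $\pm\mu$ in (3) comes from $\Delta^4$.

View the $3$-torus as the bundle of tangent directions of the $(t,\eta)$-torus, with $\theta$ the angle from $\partial/\partial t$. The circles (1) are fibers. The circles (2) and (3) are the tangent lifts of $l$ parallel, consistently oriented curves and of one curve crossing each of them once. These curves cut the torus into $l$ rectangles, and one fiber of (1) lies over each rectangle.

Let $O$ be the orbifold with a cone point of order $a_i$ under the $i$th such fiber. In the chart $z\mapsto z^a$ at a cone point, a constant vector field along the unit circle projects to a loop which circles the cone point $a$ times while its direction turns $a-1$ times. So $UT(O)$ is obtained from the $3$-torus by surgeries of slopes $a_i\mu\pm(a_i-1)\lambda$, with the same sign for all $i$. The reflection $\theta\mapsto-\theta$ switches this sign, and it preserves the whole link up to isotopy. We may therefore assume that the surgeries (1) produce $UT(O)$.

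There is a hyperbolic metric on $O$ in which our $l+1$ curves are geodesics. Indeed, for $a\geq2$ there is a right-angled hyperbolic $4a$-gon with a rotational symmetry of order $2a$ in which every other side has length $1$. Its quotient by the rotation of order $a$ is a right-angled quadrilateral with one cone point. Glue the two sides of unspecified length to form an annulus, and glue the $l$ annuli in a cycle with their seams aligned.

The curves satisfy the hypotheses of Proposition \ref{geodesic}. On the circles (2) and (3), the curve $\lambda$ is the push-off along the fibers, and none of the slopes is $\lambda$. So Proposition \ref{geodesic} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genusone} for $n=6$]
Put $r=1/m$ and $s=1/k$. Since $\sx\sy=\sy^{-1}\Delta$, we have
\[\sx^r\sy^s\sx^r=\sx^{r-1}\sy^{-1}\Delta\,\sy^{s-1}\sx^r=\sx^{r-1}\sy^{-1}\sx^{s-1}\sy^r\Delta .\]
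In the same way $\sy^s\sx^r\sy^s=\sy^{s-1}\sx^{-1}\sy^{r-1}\sx^s\Delta$. Moving each $\Delta$ to the right gives
\[(\sx^r\sy^s)^6=\big(\sx^{r-1}\sy^{-1}\,\sx^{s-1}\sy^{r}\,\sx^{s-1}\sy^{-1}\,\sx^{r-1}\sy^{s}\big)^2\Delta^4 .\]
If $k\geq2$, this word has the form in Proposition \ref{words}. If $k=1$, it equals $(\sx^{r-1}\sy^{r-2}\sx^{r-1}\sy)^2\Delta^4$, which also has that form. By (\ref{openbook}), $\Sigma_6(J(2k,2m))$ is left-orderable.
\end{proof}

\end{document}
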